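# Activated decoherence and relaxation of a qubit coupled to a gapped Ohmic bath directly and via an intermediate harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the low-temperature dynamics of a qubit coupled to an Ohmic bath with lower cutoff frequency $\omega_0$, either directly or via an intermediate harmonic oscillator (IHO). At any fixed coupling, the dressed states obey a Lindblad equation built from the exact zero-temperature scattering matrix. Its error is $O\big(e^{-c\beta}(1+te^{-\beta\omega_0})\big)$, where $\beta$ is the inverse temperature. For a biased qubit whose splitting lies below all oscillator frequencies, the relaxation and decoherence times are $e^{\beta\omega_0+O(\ln\beta)}$ at all but a discrete set of couplings. For small fixed coupling we also obtain the prefactors and their dependence on the IHO parameters.

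## I. Introduction

A qubit can be protected by removing the environmental modes that absorb its energy. The lifetime that remains is then set by processes which the one-boson golden rule does not see. Two standard settings for this problem are the spin-boson (SB) model [1] and the spin-IHO-bath (SIB) model [2], in which an oscillator stands between the qubit and the bath. Both describe superconducting circuits as well as electron transfer in molecules.

Liang [3] compared the two models for a bath whose frequencies all exceed that of the IHO. From numerical path integrals he concluded that their decoherence and relaxation times can be matched, and that in the SIB model they grow when the couplings or the IHO frequency are reduced. No formula for the times, their temperature dependence or the numerical error was obtained.

The available analytical methods do not settle these questions. Controlled master equations require weak coupling [4] or weak tunneling [5]. In the rotating-wave approximation a spectral gap traps population [6], and a recent finite-temperature treatment of this kind finds no exponential relaxation at long times [7]. Two-boson Raman relaxation is known in perturbation theory [8], and the thermal excitations of a gapped system are commonly pictured as a dilute gas [9]. The closest rigorous result is the low-density limit of Dümcke and of Accardi and Lu [10]. There, however, the interaction conserves the number of bath particles, and the fugacity tends to zero at fixed temperature. For linear coupling to massive bosons, zero-temperature asymptotic completeness is known [11], and the one-boson amplitude has been computed at small coupling [12].

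In this paper we derive the kinetic equation of both models at arbitrary fixed coupling and tunneling, with the temperature as the only small parameter. Two difficulties must be overcome. The boson number is not conserved, and the thermal bosons sit at the band edge, where the scattering amplitude is singular. To our knowledge, neither this kinetic equation nor the resulting laws for the two times have been proved before.

## II. Models and dynamics

Set $\hbar=k_B=1$, $\sigma=\sigma_z$, $H_q=(\epsilon\sigma_z+\Delta\sigma_x)/2$ and $E_q=\sqrt{\epsilon^2+\Delta^2}$. The two Hamiltonians are

$$H_{SB}=H_q+\sum_i\Big[\frac{p_i^2}{2m_i}+\frac{m_i\omega_i^2}{2}\Big(x_i+\frac{c_i\sigma}{m_i\omega_i^2}\Big)^2\Big],$$

$$H_{SIB}=H_q+\frac{P_X^2}{2M}+\frac{M\Omega_0^2}{2}(X+\lambda\sigma)^2+\sum_i\Big[\frac{p_i^2}{2m_i}+\frac{m_i\omega_i^2}{2}\Big(x_i+\frac{\kappa c_iX}{m_i\omega_i^2}\Big)^2\Big].$$

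The spectral density $\frac\pi2\sum_i c_i^2\delta(\omega-\omega_i)/m_i\omega_i$ is $J_O(\omega)=\frac\pi2\xi\omega e^{-\omega/\omega_c}$ for $\omega\ge\omega_0$, and zero below. Put $J_0=J_O(\omega_0)$.

Up to a constant, both models have the form

$$H=H_A+\int_{\omega_0}^\infty\omega\,a^\dagger a\,d\omega+\sigma\int_{\omega_0}^\infty g\,(a+a^\dagger)\,d\omega,\qquad J=\pi g^2. \tag{1}$$

For the SB model, $H_A=H_q$ and $J=J_O$. For the SIB model (Appendix A), with $\Lambda=\lambda M\Omega_0^2$,

$$H_A=H_q+\Omega_b b^\dagger b+g_b\sigma(b+b^\dagger),\qquad J(\omega)=\frac{\Lambda^2\kappa^2J_O(\omega)}{|D(\omega+i0)|^2},$$

$$D(z)=M(\Omega_0^2-z^2)-\frac{2\kappa^2z^2}{\pi}\int\frac{J_O(\omega)\,d\omega}{\omega(\omega^2-z^2)}. \tag{2}$$

Here $\Omega_b$ is the unique zero of $D$ in $(0,\omega_0)$. This undamped mode is absent from the effective density of Ref. [3], which was derived without the lower cutoff. We write $\omega_{\min}$ for $\omega_0$ in the SB model and for $\Omega_b$ in the SIB model.

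Let $G(z)=\pi^{-1}\int J(\omega)(\omega-z)^{-1}d\omega$. Theorem 1 uses only the following properties, which both models have.

1. $g$ has bounded variation, and $\int\omega^2J\,d\omega<\infty$.
2. $J$ is analytic and positive on $(\omega_0,2\omega_0)$.
3. Near $\omega_0$, $G$ is a rational function of $\ln(\omega_0-z)$ with coefficients analytic at $\omega_0$.

A thermal field is a vacuum displaced by a Gaussian random amplitude, and this displacement acts as a classical drive [13]. An observable $O$ of the subsystem $H_A$ therefore evolves according to

$$\langle O\rangle_t=\mathbb E\,\mathrm{tr}\big[\rho\,U_\zeta(t,0)^\dagger O\,U_\zeta(t,0)\big]. \tag{3}$$

Here $U_\zeta$ is the propagator of $H+\zeta(t)\sigma$. The noise $\zeta$ is centered and Gaussian, with covariance $2\int g^2n\cos\omega(t-t')\,d\omega$, where $n=(e^{\beta\omega}-1)^{-1}$. For $\rho=\rho_A\otimes|\mathrm{vac}\rangle\langle\mathrm{vac}|$, Eq. (3) is exactly the evolution from the factorized thermal state. For other $\rho$ it describes the same thermal displacement applied to $\rho$.

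Let $E_0=\inf\operatorname{spec}H$. Below $\Sigma=E_0+\omega_0$ the spectrum consists of isolated eigenvalues $E_0\le E_1\le\dots$, whose eigenvectors $\psi_k$ are the dressed states. If $E_q<\omega_0$, there are at least two of them at every coupling (Appendix A). With $R(z)=(H-z)^{-1}$, define the Chew–Low amplitude [14]

$$T_{kl}(z)=\langle\sigma\psi_k,[R(z)+R(E_k+E_l-z)]\sigma\psi_l\rangle,$$

$$S_{kl}(E)=\delta_{kl}+2i\sqrt{J(E-E_k)}\;T_{kl}(E+i0)\sqrt{J(E-E_l)}. \tag{4}$$

Let $\mathcal R$ be the field of functions of small $x>0$ that are rational in $\ln x$ with coefficients analytic at $x=0$.

**Proposition 1.** *Let $e<\Sigma$ be an eigenvalue, and consider the channels with $E_k\le e$. For $E=e+\omega_0+x$ with $x>0$ small, $S(E)$ is the one-boson scattering matrix and is unitary. Each $T_{kl}(E+i0)$ belongs to $\mathcal R$.*

Fix $E_*<\Sigma$, and let $P$ project on the dressed states with $E_k\le E_*$. On its range define

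$$V_\nu(\omega)=\sum_{E_l-E_k=\nu}S_{kl}(E_l+\omega)\,|\psi_k\rangle\langle\psi_l|\qquad(\nu\ge0),$$

$$\mathcal L\rho=\int_{\omega_0}^{\omega_0+\delta}\frac{n\,d\omega}{2\pi}\Big[\sum_\nu V_\nu\rho V_\nu^\dagger-\rho\Big]. \tag{5}$$

Unitarity of $S$ gives $\sum_\nu V_\nu^\dagger V_\nu=1$, so $\mathcal L$ is a Lindblad generator.

**Theorem 1.** *Fix any values of the model parameters and a sufficiently small $\delta>0$. There are $c,C,\beta_0>0$ such that, for all $\beta\ge\beta_0$, $t\ge0$, $\|O\|\le1$ and states $\rho=P\rho P$,*

$$\Big|\langle O\rangle_t-\mathrm{tr}\big[O\,e^{-iHt}(e^{t\mathcal L}\rho)\,e^{iHt}\big]\Big|\le Ce^{-c\beta}\big(1+te^{-\beta\omega_0}\big). \tag{6}$$

The proofs are in Appendices B and C. For a general initial vector $\Phi$, one replaces it by $P\Phi$ and adds $2\|(1-P)\Phi\|$ to the error.

## III. Decoherence and relaxation

Suppose that $E_0$ and an excited level $E_l<\Sigma$ are simple, and put $s_k(\omega)=S_{kk}(E_k+\omega)$. The operators $V_\nu$ never raise the energy. Under $e^{t\mathcal L}$, the population of $\psi_l$ and its coherence with $\psi_0$ therefore decay exponentially, at the rates

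$$\frac1{\tau_1}=\int\frac{n\,d\omega}{2\pi}\big(1-|s_l|^2\big),\qquad \frac1{\tau_2}=\int\frac{n\,d\omega}{2\pi}\big(1-\mathrm{Re}\,s_l\bar s_0\big), \tag{7}$$

where the range of integration is that of Eq. (5). Since $|s_0|=1$,

$$\frac1{\tau_2}=\frac1{2\tau_1}+\frac1{\tau_\varphi},\qquad \frac1{\tau_\varphi}=\int\frac{n\,d\omega}{4\pi}|s_l-s_0|^2. \tag{8}$$

For a qubit stored in $\psi_0$ and $\psi_1$, Theorem 1 states that, up to the error (6),

$$\langle O\rangle_t=O_{00}+\rho_{11}(O_{11}-O_{00})e^{-t/\tau_1}+2\,\mathrm{Re}\big[\rho_{10}O_{01}e^{-i\nu_{10}t-t/\tau_2}\big].$$

Matrix elements are taken between dressed states, and $\nu_{10}=E_1-E_0+O(e^{-\beta\omega_0})$.

**Theorem 2.**

*(a) At any coupling, each rate in Eq. (7) either vanishes identically or behaves, as $\beta\to\infty$, like*

$$c'\beta^{-p-1}(\ln\beta)^{-q}e^{-\beta\omega_0},$$

*with $c'>0$ and integers $p\ge0$ and $q$.*

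*(b) Both rates are nonzero if $\sigma_{0l}(\sigma_{ll}-\sigma_{00})\ne0$.*

*(c) Let $\epsilon\Delta\ne0$ and $E_q<\omega_{\min}$. Then the two lowest levels are simple and satisfy the condition in (b) for every $\xi$ (SB), or every $\lambda$ (SIB), outside a set with no finite accumulation point.*

In cases (b) and (c), the error (6) is exponentially small for $t$ up to any fixed multiple of $\tau_1$ or $\tau_2$. These are thus the decay times of the exact dynamics, and $\ln\tau_{1,2}=\beta\omega_0+O(\ln\beta)$. The activation energy is the gap of the bath in both models, and it does not depend on $\lambda$, $\kappa$ or $\Omega_0$.

**Theorem 3.** *Let $\epsilon\Delta\ne0$ and $E_q<\omega_{\min}$. In the SIB model assume also that $\omega_0\ne j\Omega_b$ and $\omega_0\ne j\Omega_b\pm E_q$ for all integers $j$. For every sufficiently small fixed $\xi>0$ (SB) or $\lambda>0$ (SIB), as $\beta\to\infty$,*

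$$\frac1{\tau_1}\sim c_1\frac{e^{-\beta\omega_0}}{\beta\ln^2\beta},\qquad\frac1{\tau_\varphi}\sim c_\varphi\frac{e^{-\beta\omega_0}}{\beta\ln^4\beta},\qquad\frac{\tau_2}{\tau_1}\to2. \tag{9}$$

*Put $\omega_1=\omega_0+E_q$. Up to factors tending to one as $\xi\to0$ or $\lambda\to0$, respectively,*

$$c_1^{SB}=2\pi\frac{J_O(\omega_1)}{J_0}\frac{\epsilon^2(\omega_0-E_q)^2}{\Delta^2\omega_0^2},\qquad c_\varphi^{SB}=\frac{\pi^3E_q^2(\omega_0^2-E_q^2)^2}{\Delta^4J_0^2}, \tag{10}$$

$$c_1^{SIB}=\frac{J_O(\omega_1)}{J_0}\frac{8\pi\Lambda^4\epsilon^2\Delta^2}{E_q^2\omega_0^2\omega_1^2|D(\omega_1+i0)|^2},\qquad c_\varphi^{SIB}=\frac{16\pi^3\Lambda^4\Delta^4}{\kappa^4J_0^2E_q^2(\omega_0^2-E_q^2)^2}. \tag{11}$$

Both theorems are proved in Appendix D.

Equation (11) makes the trends of Ref. [3] quantitative, since both rates carry the factor $\Lambda^4\propto\lambda^4\Omega_0^8$. The two couplings do not, however, enter through the product $\lambda\kappa$. At the lowest temperatures a larger $\kappa$ lengthens $\tau_\varphi$.

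In the SB model $c_1$ tends to a nonzero constant as $\xi\to0$, because multiple scattering at the edge cancels the powers of the coupling. At weak coupling this regime is reached only when $\ln\beta$ is of order $1/\xi$ or larger. Equations (D2) and (D3) describe the crossover from the perturbative Raman rates.

A bound with explicit constants holds at every temperature.

**Proposition 2.** *For a factorized initial state and $\|O\|\le1$,*

$$\big|\langle O\rangle_t-\langle O\rangle_t^{\beta=\infty}\big|\le\frac t\pi\Big(\|\sqrt n\|_2^2+4\sqrt2\,\|\sqrt n\|_2\,\mathcal V\Big), \tag{12}$$

*where the norm is taken on the band and $\mathcal V$ is the total variation of $g\sqrt n$, extended by zero.*

This is related to the bounds of Ref. [15]. Those involve the time integral of the modulus of the change in the bath correlation function, which diverges for a sharp edge.

Consider the SB parameters of Ref. [3]: $\xi=0.01$, $\epsilon=\Delta=5\times10^9\,\mathrm s^{-1}$, $\omega_0=11\Delta$ and $\omega_c=100\Delta$. We read its temperature as $0.01\,$K, so that $\beta\omega_0\approx42$. The right side of Eq. (12) is then below $1.5\times10^{-9}\,t/\mathrm s$. By Appendix A, two almost orthogonal qubit states each survive with probability at least $0.894$ at all times at zero temperature. At $0.01\,$K this probability still exceeds $0.89$ after one day.

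The relaxation computed for this model in Ref. [3] is therefore not a property of the gapped Hamiltonian. A likely cause is the memory window used there, which is shorter than $1/\omega_0$ and cannot resolve the gap. We have not tested this explanation numerically.

## IV. Conclusions

For a qubit coupled to a gapped Ohmic bath, directly or via an IHO, we have shown the following. (1) At any coupling, the dressed states follow the Lindblad equation (5) with the error (6). (2) For a biased qubit with $E_q<\omega_{\min}$, both decay times are activated with energy $\omega_0$, except possibly at a discrete set of couplings. (3) At small coupling the rates obey the logarithmic laws (9), $\tau_2/\tau_1\to2$, and the IHO controls the prefactors through Eq. (11).

The constants in Theorem 1 are not explicit, and the exponents $p,q$ have been identified only at small coupling. Initial components with energy above $\Sigma$ are bounded by their norm but not followed in time.

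## Appendix A: Effective spectral density and dressed states

Eliminating the bath from the linear equation of motion of $X$, as in Ref. [2], gives the susceptibility $1/D(z)$. The qubit couples to $\Lambda X$, so its spectral density is $\Lambda^2\,\mathrm{Im}[1/D(\omega+i0)]$. On the band $\mathrm{Im}\,D=-\kappa^2J_O$, which gives Eq. (2). On $(0,\omega_0)$, $D$ decreases strictly from $M\Omega_0^2$ to $-\infty$. Its single zero contributes the mode $b$, with $g_b^2=\Lambda^2/|D'(\Omega_b)|$.

Near $\omega_0$, the function $G$ of the SB model is $-\pi^{-1}J_O(z)\ln(\omega_0-z)$ plus an analytic function. Consequently $D=\pi^{-1}\kappa^2J_O(z)\ln(\omega_0-z)$ plus an analytic function. The function $G$ of the SIB model is $\Lambda^2/D$ plus an analytic function. Properties 1–3 follow; in particular $(1/D)'=O(1/(x\ln^2x))$ is integrable at $x=\omega-\omega_0=0$. In the SIB model $G$ has a finite limit of order $\lambda^2$ at the edge, and

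$$J(\omega_0+x)\sim\frac{\pi^2\Lambda^2}{\kappa^2J_0\ln^2x}. \tag{A1}$$

The polaron shift of all modes maps $H$, up to a constant, to the free boson energy plus

$$\tfrac12\epsilon\sigma_z+\tfrac12\Delta(\sigma_+\Theta+\sigma_-\Theta^\dagger),$$

with $\Theta$ unitary. The square of this operator is $E_q^2/4$. By the min-max principle, $E_1-E_0\le E_q$. If $E_q<\omega_{\min}$, there are exactly two eigenvalues in $[-E_q/2,E_q/2]$, and the rest of the spectrum lies at or above $\omega_{\min}-E_q/2$.

Let $P$ project on these two levels in the SB model, and let $\Phi=\chi\otimes\mathrm{vac}$ be normalized. The shift moves $\Phi$ by at most $\|g/\omega\|_2$, and the transformed Hamiltonian maps $\Phi$ to a vector of norm $E_q/2$. Hence

$$\|(1-P)\Phi\|\le\|g/\omega\|_2+\frac{E_q}{2\omega_0-E_q}.$$

For the parameters in Sec. III this gives $\|(1-P)\Phi\|^2<0.027$. We can therefore choose $\chi_0,\chi_1$ with $P\Phi_j\propto\psi_j$. Their overlap is below $0.027$, and each $\Phi_j$ has survival amplitude at least $1-2(0.027)$ in modulus.

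## Appendix B: One-boson scattering

Let $P$ be a finite-rank spectral projection of $H$ with eigenbasis $\psi_k$. Let $E_+$ be the bottom of the spectrum on the range of $1-P$. For $u=(u_k)\in\bigoplus_kL^2(\omega_0,\infty)$ and a column of numbers $c=(c_k)$, define

$$Au=\sum_ka^\dagger(u_k)\psi_k,\quad(H_1u)_k=(E_k+\omega)u_k,\quad(\gamma u)_k=\int gu_k,\quad Bc=\sum_kc_k\sigma\psi_k,$$

where $a^\dagger(f)=\int fa^\dagger d\omega$. The commutation relations give

$$HA=AH_1+B\gamma,\qquad a(\omega)H=(H+\omega)a(\omega)+g(\omega)\sigma. \tag{B1}$$

For $E_k<\Sigma$ it follows that

$$a(\omega)\psi_k=-g(\omega)R(E_k-\omega)\sigma\psi_k. \tag{B2}$$

The first lemma is a variant of the usual argument locating the essential spectrum [11].

**Lemma 1.** *Let $\Phi_j$ have spectral support in $(-\infty,E]$, with $E<E_++\omega_0$. If $\Phi_j\to0$ weakly and $\|A^\dagger\Phi_j\|\to0$, then $\|\Phi_j\|\to0$.*

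*Proof.* The hypothesis says that $\int\|Pa(\omega)\Phi_j\|^2d\omega\to0$. By Eq. (B1),

$$(1-P)a(\omega)\Phi_j=-g(\omega)\int_0^\infty e^{-s(H+\omega)}(1-P)\sigma e^{sH}\Phi_j\,ds.$$

On the given spectral subspace the integral is a bounded operator, uniformly bounded and norm continuous in $\omega$. Its product with $g$ can thus be approximated in $L^2(d\omega)$, in operator norm, by step functions.

Hence, for every $\varepsilon>0$, there are finitely many modes outside which the mean boson number of $\Phi_j$ is at most $\varepsilon^2+o(1)$. The projection on states that occupy only these modes is compact at bounded energy. Thus $\limsup\|\Phi_j\|\le\varepsilon$. ∎

With $P=0$, the lemma shows that the spectrum below $\Sigma$ is discrete. From now on $P$ projects on the levels $E_k\le e<\Sigma$, and $\mathcal G(z)=\mathrm{diag}\,G(z-E_k)$.

**Lemma 2.** *There are matrices $\mu(z),w(z)$, meromorphic in a disk about $e+\omega_0$, such that for nonreal $z$ in this disk $\mu-\mathcal Gw$ is invertible and*

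$$T(\mu-\mathcal Gw)=w. \tag{B3}$$

*Proof.* We use a Feshbach projection [16] on the range of $A$. Fix $0<\delta_0<\Sigma-e$. Let $\mathcal A$ be the space of $u=g\hat u$ with $\hat u$ bounded and analytic for $\mathrm{Re}\,\omega>\omega_0-\delta_0$, normed by $\sup|\hat u|$.

By Eq. (B2), $A^\dagger A=1+\Xi$, where

$$(\Xi u)_m(\omega)=g(\omega)\sum_k\int g(\omega')u_k(\omega')\langle\sigma\psi_m,R(E_m-\omega')R(E_k-\omega)\sigma\psi_k\rangle\,d\omega'.$$

The operator $\Xi$ is Hilbert–Schmidt and maps boundedly into $\mathcal A$. So $A$ has closed range and a finite-dimensional kernel contained in $\mathcal A$. The pseudo-inverse of $1+\Xi$ differs from the identity by a bounded map into $\mathcal A$.

Let $A^+$ be the pseudo-inverse of $A$, and let $Q=1-AA^+$ be the projection on $\ker A^\dagger$. Since $\mathcal A$ lies in the domain of $H_1$, Eq. (B1) and its adjoint show that $Q$ preserves the domain of $H$. Moreover $QH(1-Q)=QB\gamma A^+$ has finite rank. Hence $H'=QHQ$ is self-adjoint on the range of $Q$.

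A Weyl sequence for $H'$ is also one for $H$, and it lies in $\ker A^\dagger$. Lemma 1 therefore excludes essential spectrum of $H'$ below $E_++\omega_0$. As $E_+>e$, the function

$$\Psi(z)=(H'-z)^{-1}QB$$

is meromorphic near $e+\omega_0$.

The operator $B-(H-z)\Psi$ is annihilated by $Q$. It therefore equals $Av$, with $v=A^+[B-(H-z)\Psi]$. Applying $A^\dagger$ gives

$$(1+\Xi)v=A^\dagger B-\gamma^\dagger B^\dagger\Psi, \tag{B4}$$

where

$$(A^\dagger B)_{mk}(\omega)=-g(\omega)\langle\sigma\psi_m,R(E_k-\omega)\sigma\psi_k\rangle.$$

The columns of $v$ thus lie in $\mathcal A$ and are meromorphic in $z$. Define

$$w_{mk}(z)=-\hat v_{mk}(z-E_m),\qquad u=(H_1-z)^{-1}v.$$

Subtracting the value at $\omega=z-E_m$ inside the integral $\gamma u$ gives $1+\gamma u=\mu-\mathcal Gw$, with $\mu$ meromorphic. By Eq. (B1),

$$(H-z)(\Psi+Au)=B(1+\gamma u). \tag{B5}$$

Write $T=B^\dagger R(z)B+T^\times$, so that $T^\times$ is the second term in Eq. (4). By the resolvent identity, the analytic part of $\Xi v$, with row $m$ evaluated at $\omega=z-E_m$, equals $T^\times\gamma u+B^\dagger Au$. Evaluating Eq. (B4) at these points gives

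$$w=T^\times(1+\gamma u)+B^\dagger(\Psi+Au).$$

Together with Eq. (B5), this is Eq. (B3).

Finally, suppose $(1+\gamma u)c=0$ for a nonreal $z$. Equation (B5) gives $\Psi c+Auc=0$. The two terms are orthogonal, so $uc\in\ker A$. But $vc=(H_1-z)uc$ is orthogonal to $\ker A$. The imaginary part of $\langle uc,(H_1-z)uc\rangle=0$ then gives $uc=0$, and so $c=0$. ∎

*Proof of Proposition 1.* For $E_k<e$, the function $G(z-E_k)$ continues analytically into a small disk about $e+\omega_0$ from either half-plane. For $E_k=e$, property 3 applies. Hence the boundary values of $\det(\mu-\mathcal Gw)$ are nonzero elements of $\mathcal R$, and the entries of $T_\pm=T(E\pm i0)$ lie in $\mathcal R$.

Let $\mathcal J=\mathrm{diag}\,J(E-E_k)$. Subtracting the two boundary versions of Eq. (B3) gives

$$T_+-T_-=2iT_+\mathcal JT_-.$$

Since $T_-=T_+^\dagger$, the matrix $S$ is unitary.

For smooth $u$ compactly supported in $(\omega_0,2\omega_0)$, Eq. (B1) yields the wave operators

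$$W_\pm u=\lim_{t\to\pm\infty}e^{iHt}Ae^{-iH_1t}u=Au+i\int_0^{\pm\infty}e^{iHt}B\gamma e^{-iH_1t}u\,dt. \tag{B6}$$

They intertwine $H_1$ and $H$, and they are isometric because $\Xi$ is compact. In the energy window considered, Eq. (B6) gives

$$(W_+^\dagger B)_{kl}(\omega)=-g(\omega)T_{kl}(E_k+\omega+i0).$$

Inserting this into

$$W_+^\dagger W_-=1-i\int_{-\infty}^{\infty}e^{iH_1t}W_+^\dagger B\gamma e^{-iH_1t}dt$$

gives $W_+^\dagger W_-=S$. Since $S$ is unitary, $W_-u=W_+Su$ in this window. ∎

We also need a property of $\mathcal R$. Factoring the lowest power of $x$ out of numerator and denominator shows that a nonzero $f\in\mathcal R$ satisfies

$$f(x)\sim c''x^p(-\ln x)^{-q}, \tag{B7}$$

uniformly in a sector about the positive axis. Cauchy's estimates then give $|f^{(j)}(x)|\le C_jx^{-j-p'}$, with $p'$ independent of $j$. Since $J=\mathrm{Im}\,G$ is a nonzero element of $\mathcal R$, bounds of the same form hold for $g$ and for $S$.

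## Appendix C: Long-time dynamics

### 1. Ordering the thermal bosons by arrival time

Let $F$ be real and square integrable on the band. Put $F_s=e^{i\omega s}F$ and $\phi(v)=\int gFe^{-i\omega v}d\omega$. With a complex Brownian motion $Z$, normalized by $\mathbb E|dZ|^2=ds$, define

$$\zeta_s(v)=\frac2{\sqrt{2\pi}}\,\mathrm{Re}\int_s^\infty\phi(v-s')\,dZ(s').$$

Then $\zeta_{-\infty}$ is the noise of Eq. (3) with $n$ replaced by $F^2$. The noise $\zeta_s$ keeps only the packets that arrive after time $s$.

Set $Y[\zeta]=U_\zeta(t,0)^\dagger OU_\zeta(t,0)$ and $Y_s=\mathbb E\,Y[\zeta_s+\zeta']$, where $\zeta'$ is any independent noise. By the Dyson expansion, the $j$th derivative of $Y[\zeta]$ with respect to $\zeta\in L^1[0,t]$ has norm at most $2^j$. For $\Theta(\alpha)=e^{a^\dagger(\alpha)-a(\alpha)}$,

$$\Theta(\alpha)^\dagger\,Y[\zeta]\,\Theta(\alpha)=Y[\zeta+\zeta_\alpha],\qquad\zeta_\alpha(v)=2\,\mathrm{Re}\int g\alpha e^{-i\omega v}d\omega. \tag{C1}$$

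Taylor expansion in the independent Gaussian increment of $\zeta_s$ therefore gives the exact equation

$$\frac{dY_s}{ds}=-\frac{\mathcal D_sY_s}{2\pi},\qquad\mathcal D_sY=\partial_z\partial_{\bar z}\big[\Theta(zF_s)^\dagger Y\Theta(zF_s)\big]_{z=0}.$$

Let $N$ be the number of band bosons and write $a=a(F_s)$. As a form on the domain of $N$,

$$\mathcal D_sY=aYa^\dagger+a^\dagger Ya-aa^\dagger Y-Ya^\dagger a. \tag{C2}$$

Equations (C2) and (C1) give, respectively,

$$|\langle\Phi,\mathcal D_sY_s\Phi'\rangle|\le4\|F\|^2\|(N+1)\Phi\|\,\|(N+1)\Phi'\|, \tag{C3}$$

$$\|\mathcal D_sY_s\|\le4\Big(\int_0^t|\phi(v-s)|\,dv\Big)^2. \tag{C4}$$

In a state with the band in its vacuum, the bound (C3) improves to $2\|F\|^2$.

Let $\mathcal V$ be the total variation of $gF$, so that $|\phi(v)|\le\mathcal V/|v|$. Use Eq. (C3) for $s\in[-L,t+L]$ and Eq. (C4) elsewhere. In a factorized state, switching on $\zeta_{-\infty}$ changes the expectation by at most

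$$\frac1{2\pi}\Big[2\|F\|^2(t+2L)+\frac{8\mathcal V^2t^2}{L}\Big].$$

Minimizing over $L$, with $F=\sqrt n$, proves Proposition 2. Since $NP$ is bounded, the same argument for $\rho=P\rho P$ gives the bound

$$Ct\big(\|F\|^2+\|F\|\mathcal V\big). \tag{C5}$$

### 2. Proof of Theorem 1

Choose $\delta$ so that Proposition 1 applies for $0<x\le\delta$ to every level $e\le E_*$. Take it also smaller than the distance between any two distinct values of $\nu$. Put

$$n_0=e^{-\beta\omega_0},\qquad2c=\min(\delta/2,\omega_0/3),\qquad\eta=e^{-2c\beta},\qquad d=\eta^{-2}.$$

Then $n_0d\le\eta$. All constants below are independent of $\beta$ and $t$.

*Smoothing the noise.* Write $n=F^2+\tilde F^2$, with $F=\sqrt n\sin\vartheta$ and $\tilde F=\sqrt n\cos\vartheta$. As a function of $x=\omega-\omega_0$, the angle $\vartheta$ rises from $0$ to $\pi/2$ on $[\eta,2\eta]$ and falls back to $0$ on $[\delta/2,\delta]$. It is constant elsewhere and obeys $|\vartheta^{(j)}|\le C_j\eta^{-j}$.

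Then $\|\tilde F\|^2\le Cn_0\eta$, and $g\tilde F$ has variation at most $C\sqrt{n_0}$. By Eq. (C5), removing the noise of $\tilde F$ costs $Ctn_0\sqrt\eta$. Replacing $n$ by $F^2$ in Eq. (5) changes $\mathcal L$ by $O(n_0\eta)$. We call the resulting generator $\mathcal L_F$, and we set $\zeta'=0$.

*Decay of the packets.* For $E_k\le E_l$, define the scattered packets

$$f_{kl}(\omega)=S_{kl}(E_k+\omega)F(\omega+E_k-E_l).$$

By the bounds following Eq. (B7), the $j$th derivatives of $gF$ and $gf_{kl}$ are $O(\sqrt{n_0}\,\eta^{-j-p'})$. After $j$ integrations by parts, their Fourier transforms are

$$O\big(\sqrt{n_0}\,\eta^{-p'}(\eta|v|)^{-j}\big)\quad\text{for every }j. \tag{C6}$$

For large $j$, these transforms and their integrals over $|v|\ge d/2$ are thus $O(\sqrt{n_0}\,\eta)$.

By Eq. (B2), the same estimate holds for $a(e^{i\omega v}F)\psi_m$ and $a(e^{i\omega v}f_{kl})\psi_m$ when $|v|\ge d/2$. It holds in the graph norm of $H$, which controls $N$.

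*One collision.* Let $d\le s\le t-2d$. Equation (C2) and these estimates give

$$\langle\psi_l,\mathcal D_sY_s\psi_{l'}\rangle=\langle a^\dagger(F_s)\psi_l,Y_s\,a^\dagger(F_s)\psi_{l'}\rangle-\|F\|^2\langle\psi_l,Y_s\psi_{l'}\rangle+O(n_0\eta). \tag{C7}$$

We evaluate the first term in four steps, each with error $O(n_0\eta)$.

(i) Replace $Y_s$ by $Y_{s+d}$. Since $\|(N+1)a^\dagger(F_s)\psi_l\|\le C\sqrt{n_0}$, Eq. (C3) bounds the error by $Cn_0^2d$.

(ii) Put $t_*=s+d/2$. By Eq. (C6), $\mathbb E\int_0^{t_*}|\zeta_{s+d}|\,dv=O(\eta)$. Hence $Y_{s+d}=e^{iHt_*}Y'e^{-iHt_*}+O(\eta)$, where

$$Y'=\mathbb E\,U_{\zeta_{s+d}}(t,t_*)^\dagger O\,U_{\zeta_{s+d}}(t,t_*).$$

(iii) Let $u$ be the packet $F_s$ in channel $l$. By Eqs. (B6) and (C6), $Au$ is within $O(\sqrt{n_0}\,\eta)$ of $W_-u=W_+Su$. Likewise $e^{-iHt_*}W_+Su$ is within $O(\sqrt{n_0}\,\eta)$ of $Ae^{-iH_1t_*}Su$. Thus

$$e^{-iHt_*}a^\dagger(F_s)\psi_l=\sum_ka^\dagger(h_{kl})e^{-iHt_*}\psi_k+O(\sqrt{n_0}\,\eta),$$

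where $h_{kl}=e^{-i\omega d/2}e^{i(E_k-E_l)s}f_{kl}$.

(iv) The outgoing packet has left by time $t_*$. Differentiating Eq. (C1), written for $Y'$, gives

$$\|[a^\dagger(h_{kl}),Y']\|\le2\int_{d/2}^\infty\Big|\int gf_{kl}e^{-i\omega v}d\omega\Big|\,dv=O(\sqrt{n_0}\,\eta).$$

This bound does not depend on the later noise or on $t$. Commute the creation operator through $Y'$, and use that $a(h_{k'l'})\psi_k$ is small. After undoing (ii) and (i), the first term of Eq. (C7) becomes

$$\sum_{k,k'}\langle h_{kl},h_{k'l'}\rangle\langle\psi_k,Y_s\psi_{k'}\rangle+O(n_0\eta).$$

By the choice of $\delta$, the two packets have disjoint supports unless $E_l-E_k=E_{l'}-E_{k'}$. In that case their inner product is

$$\int F^2\,\overline{S_{kl}(E_l+\omega)}\,S_{k'l'}(E_{l'}+\omega)\,d\omega.$$

The matrix $y_s=PY_sP$ therefore satisfies the closed equation

$$-\frac{dy_s}{ds}=\mathcal L_F^\dagger y_s+O(n_0\eta),\qquad d\le s\le t-2d. \tag{C8}$$

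*Integration.* The remaining arrival times in $[-d,t+d]$ change $y_s$ by $O(n_0d)$, by Eq. (C3). Those outside this interval change it by $O(n_0)$, by Eqs. (C4) and (C6). This also disposes of the case $t<3d$.

The maps $e^{t\mathcal L_F^\dagger}$ and $e^{t\mathcal L^\dagger}$ are contractions, and $y_{+\infty}=e^{iHt}POPe^{-iHt}$. Duhamel's formula applied to Eq. (C8) gives

$$y_{-\infty}=e^{t\mathcal L^\dagger}y_{+\infty}+O(\eta+tn_0\eta).$$

Adding the smoothing error $Ctn_0\sqrt\eta$ proves Eq. (6). ∎

## Appendix D: Low-temperature asymptotics

*Proof of Theorem 2.* (a) The functions $1-|s_l|^2$ and $1-\mathrm{Re}\,s_l\bar s_0$ are bounded, nonnegative elements of $\mathcal R$. If one of them is nonzero, it obeys Eq. (B7) with $p\ge0$. Substituting $x=y/\beta$ in Eq. (7) gives the result, with $c'=c''p!/2\pi$.

(b) Unitarity gives $1-|s_l|^2\ge|S_{0l}|^2$. If $S_{0l}$ vanished on an interval, the analytic function $T_{0l}$ would vanish in the upper half-plane. But by Eq. (4) its residue at $z=E_0$ is $\sigma_{0l}(\sigma_{ll}-\sigma_{00})\ne0$. So $1/\tau_1>0$, and $1/\tau_2>0$ by Eq. (8).

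(c) By Appendix A, the two lowest levels are separated from the rest of the spectrum for all real values of $\sqrt\xi$ or $\lambda$. By Rellich's theorem [17], they have real-analytic branches $E_a,E_b$ with analytic eigenvectors. The function

$$(E_a-E_b)|\sigma_{ab}|^2(\sigma_{aa}-\sigma_{bb})$$

is then real-analytic in the coupling. At zero coupling its modulus is $2|\epsilon|\Delta^2/E_q^2\ne0$, so its zeros are isolated. ∎

*Proof of Theorem 3.* Apply Lemma 2 with $e=E_0$ and with $e=E_1$, and let the coupling tend to zero. Then $H$ converges in the norm resolvent sense. The $\psi_k$ converge in graph norm, and $A$ converges in norm to an isometry. Thus $Q$ converges in norm, and $\|QH(1-Q)\|\to0$.

At zero coupling, the spectrum of $H'$ below $E_++\omega_0$ consists of eigenvalues of $H_A$. By hypothesis none of them equals $e+\omega_0$. Hence $\Psi$ is analytic on a fixed disk and converges uniformly there.

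By Eq. (B4), $\mu\to1$ and $w\to T^{(0)}$, where $T^{(0)}$ is the amplitude (4) of the bare qubit. So $K=w\mu^{-1}$ is analytic on the disk, converges to $T^{(0)}$, and satisfies $T=K(1-\mathcal GK)^{-1}$.

For $e=E_0$, set $r_0(\omega)=K(E_0+\omega)$. For $e=E_1$, let $G_0$ be the continuation from above of $G(\omega+E_1-E_0)$, which tends to zero with the coupling. With $K$ evaluated at $E_1+\omega$, set

$$r_{01}=\frac{K_{01}}{1-G_0K_{00}},\qquad r_1=K_{11}+G_0K_{10}r_{01}.$$

These three functions are analytic at $\omega_0$. Inverting the $2\times2$ matrix gives

$$T_{kk}(E_k+\omega)=\frac{r_k}{1-Gr_k},\qquad T_{01}(E_1+\omega)=\frac{r_{01}}{1-Gr_1},$$

with $G=G(\omega+i0)$.

For the bare qubit, $\sigma_{11}=-\sigma_{00}=\epsilon/E_q$ and $|\sigma_{01}|=|\Delta|/E_q$. Equation (4) then gives the limits

$$r_1,\,-r_0\to\frac{2\Delta^2}{E_q(\omega^2-E_q^2)},\qquad|r_{01}|\to\frac{2|\epsilon\Delta|}{E_q\,\omega(\omega+E_q)}. \tag{D1}$$

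Hence $r_0$, $r_1$, $r_1-r_0$ and $r_{01}$ are nonzero at $\omega_0$ for small coupling. Equations (7) and (8) become, exactly,

$$\frac1{\tau_1}=\frac2\pi\int n\,\frac{J(\omega)J(\omega+E_1-E_0)\,|r_{01}|^2}{|1-Gr_1|^2}\,d\omega, \tag{D2}$$

$$\frac1{\tau_\varphi}=\frac1\pi\int n\,\frac{J(\omega)^2\,|r_1-r_0|^2}{|1-Gr_0|^2\,|1-Gr_1|^2}\,d\omega. \tag{D3}$$

In the SB model, $J\to J_0$ and $G\sim(J_0/\pi)\ln(1/x)$ at the edge. In the SIB model, $G$ has a limit of order $\lambda^2$ and $J$ obeys Eq. (A1). In both cases the factors multiplying $n$ in Eqs. (D2) and (D3) are asymptotic to positive multiples of $\ln^{-2}x$ and $\ln^{-4}x$, respectively. This proves Eq. (9), and inserting Eq. (D1) gives Eqs. (10) and (11). ∎
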